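# A SHORT PROOF OF CHAOS IN A SPATIAL EPIDEMIC MODEL

Claude

*Autonomous unpublished manuscript*

Durrett and Remenik showed that the density of a particle system in which growth alternates with epidemics converges to a dynamical system that can be chaotic. We give a short proof. Convergence on the random 3-regular graph and on the torus follows from a single lemma, which compares the survivors of an epidemic with the small clusters of independent percolation. The chaotic behavior follows from two elementary inequalities. The second replaces a computer-assisted argument and gives an absolutely continuous invariant measure for every growth rate $\beta>2\log 2$, removing the restriction $\beta\le 2.48$.

**1. Introduction.** A gypsy moth population increases until it is crowded enough for a virus to sweep through it, and then it collapses. Durrett and Remenik (2009) modeled this cycle by a discrete time process on a finite graph $G_N$ whose sites are occupied or vacant. Each time step has two stages.

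*Growth.* Every individual dies and leaves a random number of offspring. These numbers are independent and have a fixed law with mean $\beta>1$. The offspring of $x$ go to independent uniform sites of a set $\mathcal N_N(x)$, and the sites that receive any become occupied.

*Epidemic.* Sites are infected independently with probability $\alpha_N$, and every cluster of occupied sites containing an infected site is emptied. Throughout, $\alpha_N\to0$.

Let $\eta_k^N$ be the occupied set after $k$ steps, and let $\rho_k^N=|\eta_k^N|/|G_N|$. At time 0, sites are occupied independently with probability $p$.

Growth should turn a density $p$ into
$$f(p)=1-e^{-\beta p}.$$
Suppose that $G_N$ locally resembles an infinite graph $G$. Let $C_0$ be the cluster of the origin in site percolation on $G$ with parameter $q$, taken to be empty if the origin is vacant. Rare infections should remove only the infinite clusters, and so turn a density $q$ into
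$$g(q)=q-\theta(q),\qquad\text{where }\theta(q)=\mathbb P_q(|C_0|=\infty).$$

The main result of Durrett and Remenik (2009), contained in their Theorems 1, 2 and 4, is that $\rho_k^N$ does follow the iterates of $h=g\circ f$, and that this map can be chaotic. We reprove these three theorems. We do not revisit their two further results, a conditional one on invariant measures for the lattice map and one on dispersal of fixed range.

### 1.1. *The random 3-regular graph with mean-field growth.*

For even $N$, let $R_N$ be uniform among the connected 3-regular graphs on $\{1,\dots,N\}$, and let $\mathcal N_N(x)=R_N$. Here $G$ is the 3-regular tree. The probability that a given branch at the origin carries no infinite occupied path from its first site is the smallest root of $u=1-q+qu^2$. Hence $g(q)=qu^3$, which equals $q$ for $q\le1/2$ and $(1-q)^3/q^2$ for $q\ge1/2$. In particular, $\theta$ is continuous. With $a_0=(\log2)/\beta$, the map $h$ is
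$$h_T(p)=\begin{cases}1-e^{-\beta p},&0\le p\le a_0,\\[2pt] \dfrac{e^{-3\beta p}}{(1-e^{-\beta p})^2},&a_0\le p\le1.\end{cases}$$
Put $a_1=h_T(1/2)$. We use the same two classical results on interval maps as Durrett and Remenik. In both, $F$ maps a compact interval $J$ into itself.

PROPOSITION 1.1 [Li and Yorke (1975)]. *Suppose that $F$ is continuous and $F^3(c)\le c<F(c)<F^2(c)$ for some $c\in J$. Then $F$ has points of every least period, and there is an uncountable set $S$ of nonperiodic points such that*
$$\liminf_{n\to\infty}|F^n(x)-F^n(y)|=0<\limsup_{n\to\infty}|F^n(x)-F^n(y)|$$
*for distinct $x,y\in S$. The upper limit is also positive when $x\in S$ and $y$ is periodic.*

A map satisfying these conclusions is called *chaotic*.

PROPOSITION 1.2 [Lasota and Yorke (1973)]. *Suppose that $J$ is a finite union of closed intervals on each of which $F$ is $C^2$, and that $\inf|F'|>1$. Then $F$ has an absolutely continuous invariant probability measure.*

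THEOREM 1. *Let $\beta>2\log2$. Then $h_T$ maps $[a_1,1/2]$ into itself, and on this interval:*

(a) *$h_T$ is chaotic.*

(b) *$h_T$ has an absolutely continuous invariant probability measure.*

Durrett and Remenik proved (b) for $\beta\le2.48$ and expected the full range on the basis of simulations. They minimized $|(h_T^3)'|$ by computer at about half a million values of $\beta$ and bounded the error between them. We show instead that $h_T$ itself is expanding in the coordinate $\int dp/(f(p)-p)$. Changing coordinates to exhibit expansion is a standard device [see de Melo and van Strien (1993)]. The point is that this choice works for every $\beta>2\log 2$ and can be checked by hand.

THEOREM 2. *Let $G_N=R_N$ and suppose that $\alpha_N\log_2N\to\infty$. Then $(\rho_k^N)_{k\ge0}$ converges in distribution to $(h_T^k(p))_{k\ge0}$.*

The original proof establishes one-step estimates uniformly in the initial density and then applies a convergence theorem for Markov chains. Fredes, Linker and Remenik (2022) extended the result to several species with Poisson offspring, and obtained a rate of convergence by a branching process comparison. Our argument gives no rate. It needs no uniformity in the density, and it uses only the first moment of the offspring law.

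### 1.2. *The torus with local growth.*

Now let $G_N$ be the nearest-neighbor torus $\mathbb T_N=(\mathbb Z\bmod N)^d$ with $d\ge2$, and let
$$\mathcal N_N(x)=\{y:0<\|y-x\|_\infty\le r_N\}.$$
Here $G=\mathbb Z^d$, and we write $\theta_L$ and $h_L$ for $\theta$ and $h$.

THEOREM 3 [Theorem 4 of Durrett and Remenik (2009)]. *Let $G_N=\mathbb T_N$, let the offspring law be Poisson, and suppose that $r_N/N\to0$ and $\alpha_Nr_N\to\infty$. Then $(\rho_k^N)_{k\ge0}$ converges in distribution to $(h_L^k(p))_{k\ge0}$.*

The only fact we import about percolation on $\mathbb Z^d$ is that $\theta_L$ is continuous. Durrett and Remenik take this as known, in their Section 1.2 and in the proof of their Lemma 5.4. Away from the critical value $p_c$ it is classical [van den Berg and Keane (1984), Aizenman, Kesten and Newman (1987)]. At $p_c$ it amounts to $\theta_L(p_c)=0$, which is due to Russo (1981) for $d=2$ and is proved by Heydenreich and Matzke (2020) for large $d$. The other dimensions were open until 2026: see Bou-Rabee and Leder (2026) for all $d\ge3$, and OpenAI (2026) for $d=3$.

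These last two works come with Lean formalizations, but they are not journal publications and we have not checked them. We use continuity only at the points $f(h_L^k(p))$, so they are needed only if one of these points is exactly $p_c$. Remark 4.1 shows that the original statement cannot be proved without $\theta_L(p_c)=0$.

The original proof of Theorem 3 is separate from that of Theorem 2. It takes a proposition and four lemmas, which involve two auxiliary processes and the propagation of a set of good sites. We keep three of its ingredients: the coupling by uniform variables, the scale $\sqrt{r_N/\alpha_N}$, and the slow variation of local densities.

Two changes make the rest unnecessary. First, we compare the survivors directly with the sites lying in percolation clusters of size at most $m$, where $m$ does not depend on $N$. This set is independent of the past and has a fixed range of dependence. The truncation is familiar from local-limit treatments of giant components [see van der Hofstad (2021)]. Second, we prove by induction that the density is correct on *every* large deterministic set, which handles local and global densities at once.

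Theorem 1 is proved in Section 2, which is independent of what follows it. Section 3 contains the lemma on the epidemic and the proof of Theorem 2. Section 4 deduces Theorem 3 from the same lemma.

**2. Proof of Theorem 1.** Write $h=h_T$ and note that $a_0<1/2$. Define
$$\phi(p)=f(p)-p,\qquad \psi(p)=\frac{\phi(p)}{p}=\beta\int_0^1e^{-\beta pu}\,du-1 .$$
The function $\psi$ is convex and decreasing, with $\psi(0)=\beta-1$ and $\psi(1/2)=1-2e^{-\beta/2}>0$. Thus $\phi>0$ on $(0,1/2]$. On $(0,a_0]$ we have $p<h(p)\le1/2$, while on $[a_0,1/2]$ the map $h$ decreases from $1/2$ to $a_1>0$. So $h$ maps $[a_1,1/2]$ into itself.

For $p\in[a_0,1/2]$, put $q=f(p)\ge1/2$ and
$$t=\beta p=-\log(1-q)=q+\frac{q^2}2+\frac{q^3}3+\cdots .$$
Differentiating $\log h=-3t-2\log q$ and using $t/q\ge1+q/2\ge5/4$ gives
$$-\frac{p\,h'(p)}{h(p)}=(q+2)\frac tq\ \ge\ \frac52\cdot\frac tq\ >\ 3. \tag{2.1}$$

PROOF OF (a). By (2.1), $p^3h(p)$ decreases on $[a_0,1/2]$. Comparing the endpoints gives $a_1\le sa_0$, where $s=4a_0^2<1$. Since $2^s\le1+s$,
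$$f(a_1)\le1-2^{-s}\le\frac{s}{1+s}=\frac{4a_0^2}{1+4a_0^2}\le a_0 .$$
Hence $c=f^{-1}(a_0)$ lies in $[a_1,a_0)$. Its first three images under $h$ are $a_0$, $1/2$ and $a_1\le c$, so Proposition 1.1 applies. □

LEMMA 2.1. *On each of $[a_1,a_0]$ and $[a_0,1/2]$, with one-sided derivatives at the endpoints,*
$$\phi(h(p))<|h'(p)|\,\phi(p).$$

PROOF. On the first interval $h=f$, and strict concavity gives
$$\phi(f(p))=f(f(p))-f(p)<f'(p)\,(f(p)-p).$$

On the second interval put $y=h(p)$. By (2.1) it suffices to show that $\psi(y)/\psi(p)<5t/(2q)$. This is clear if $y\ge p$, since the ratio is then at most 1. Suppose that $y<p$, so that $q>1/2$. Convexity gives
$$\psi(y)\le\psi(p)+(1-y/p)\,(\psi(0)-\psi(p)).$$
Now $\psi(p)=(q-p)/p$, $\psi(0)-\psi(p)=(t-q)/p$ and $p\le1/2$, so
$$\frac{\psi(y)}{\psi(p)}\le1+\Bigl(1-\frac yp\Bigr)\frac{t-q}{q-p}\le1+\frac{1-2y}{q-1/2}\,(t-q).$$
From $y=(1-q)^3/q^2$ we get
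$$\frac{1-2y}{q-1/2}=\frac{2\,(1+(1-q)^2)}{q^2}\le\frac5{2q^2}.$$
Comparing power series term by term shows that $(t-q)/q^2\le t/q-1/2$. Therefore $\psi(y)/\psi(p)\le5t/(2q)-1/4$. □

PROOF OF (b). The map $\Phi(p)=\int_{a_1}^pdu/\phi(u)$ is a smooth diffeomorphism of $[a_1,1/2]$ onto a compact interval. The conjugate $F=\Phi\circ h\circ\Phi^{-1}$ is $C^2$ on each of its two closed branches, and
$$|F'(\Phi(p))|=\frac{|h'(p)|\,\phi(p)}{\phi(h(p))}.$$
By Lemma 2.1 and compactness, $\inf|F'|>1$. Proposition 1.2 gives an absolutely continuous invariant probability measure for $F$, and its image under $\Phi^{-1}$ is one for $h$. □

**3. Proof of Theorem 2.** We begin with a lemma in which $G_N$ may be either $R_N$ or $\mathbb T_N$. Probabilities include the randomness of the graph, and we often omit the index $N$.

Say that random sets $\eta^N\subseteq G_N$ *have density $a$* if
$$\frac{|\eta^N\cap A_N|}{|A_N|}\longrightarrow a\quad\text{in probability}$$
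for every sequence of deterministic sets of sites $A_N$ with $|A_N|\to\infty$. On both graphs we will prove by induction on $k$ that
$$\eta_k^N\text{ has density }p_k:=h^k(p). \tag{3.1}$$
The case $k=0$ is the weak law of large numbers. Taking $A_N$ to be the set of all sites gives $\rho_k^N\to p_k$ in probability for every $k$, which is the asserted convergence in distribution in the product topology.

Let $B(x,r)$ be the subgraph induced by the sites within graph distance $r$ of $x$. Given integers $\ell=\ell_N$, call $x$ *typical* if $B(x,\ell)$, rooted at $x$, is isomorphic to the ball of radius $\ell$ rooted at the origin of $G$. We will choose $\ell$ so that
$$\alpha_N\ell_N\to\infty\qquad\text{and}\qquad\max_x\mathbb P(x\text{ is not typical})\to0. \tag{3.2}$$

LEMMA 3.1. *Assume (3.2), and let $q\in[0,1]$ be a continuity point of $\theta$. Let $\xi=\{y:U_y\le Q_y\}$, where the $U_y$ are i.i.d. uniform on $[0,1]$ and independent of $G_N$, and the $Q_y$ are any random variables such that*
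$$\max_x\mathbb P\Bigl(\max_{y\in B(x,\ell)}|Q_y-q|>\delta\Bigr)\to0\qquad\text{for every }\delta>0. \tag{3.3}$$
*Let $\eta$ be what remains of $\xi$ after an epidemic whose infections are independent of $(G_N,U,Q)$. Then $\eta$ has density $g(q)$.*

Note that $Q$ may depend on $U$.

PROOF. Let $C_s(x)$ and $D(x)$ be the possibly empty clusters of $x$ in $\{y:U_y\le s\}$ and in $\xi$, respectively. On $G$, let $\theta_m(s)=\mathbb P_s(|C_0|>m)$, with $\theta_m(s)=\theta(s)=0$ for $s<0$.

The cluster of $x$ has more than $m$ sites exactly when $x$ lies in a connected set of $m+1$ occupied sites, and any such set is contained in $B(x,m)$. So for typical $x$ and $m\le\ell$,
$$\mathbb P(|C_s(x)|>m\mid G_N)=\theta_m(s).$$

Fix $m\ge1$ and $\delta>0$, and take $N$ large enough that $\ell\ge m$. Since degrees are bounded, there is a $K=K(m)$ with $|B(x,2m)|\le K$ for all $x$ and $N$. We compare $\eta$ with
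$$\zeta=\{x:1\le|C_q(x)|\le m\}.$$
For a site $x$, consider three exceptional events:

(i) The site $x$ is not typical, or $|Q_y-q|>\delta$ for some $y\in B(x,\ell)$. This has probability $o(1)$, uniformly in $x$.

(ii) $|U_y-q|\le\delta$ for some $y\in B(x,m)$. This has probability at most $2\delta K$.

(iii) The site $x$ is typical and $|C_q(x)|>m$, but $|C_{q-\delta}(x)|\le\ell$. Since $|C_{q-\delta}(x)|>\ell$ implies $|C_q(x)|>m$, this has probability at most $\theta_m(q)-\theta_\ell(q-\delta)\le\theta_m(q)-\theta(q-\delta)$.

Suppose that none of them occurs. Then $\xi$ agrees with $\{U\le q\}$ on $B(x,m)$ and contains $\{U\le q-\delta\}$ on $B(x,\ell)$. There are two cases.

- If $|C_q(x)|\le m$, then $D(x)=C_q(x)$. So $\eta$ and $\zeta$ agree at $x$ unless one of these at most $m$ sites is infected. That has conditional probability at most $m\alpha_N\to0$.
- If $|C_q(x)|>m$, then $x\notin\zeta$. Also $|C_{q-\delta}(x)|>\ell$, and hence $|D(x)|>\ell$. So $x\notin\eta$ unless all of $D(x)$ escapes infection. That has conditional probability at most $(1-\alpha_N)^\ell\to0$.

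Letting $N\to\infty$ and then $\delta\downarrow0$, we obtain
$$\limsup_{N\to\infty}\,\max_x\mathbb P(x\in\eta\,\triangle\,\zeta)\le\varepsilon_m:=\theta_m(q)-\theta(q). \tag{3.4}$$

Given $G_N$, the event $\{x\in\zeta\}$ depends only on the $U_y$ with $y\in B(x,m)$. Two such events are independent when their sites are more than $2m$ apart, so $|\zeta\cap A|/|A|$ has conditional variance at most $K/|A|$. For typical $x$, the event has conditional probability $q-\theta_m(q)=g(q)-\varepsilon_m$. Thus
$$\mathbb E\left|\frac{|\zeta\cap A|}{|A|}-g(q)\right|\le\sqrt{\frac K{|A|}}+\max_x\mathbb P(x\text{ is not typical})+\varepsilon_m .$$
Together with (3.4), this shows that if $|A_N|\to\infty$, then
$$\limsup_{N\to\infty}\mathbb E\left|\frac{|\eta\cap A_N|}{|A_N|}-g(q)\right|\le2\varepsilon_m .$$
Finally, $\varepsilon_m\to0$ as $m\to\infty$. □

PROOF OF THEOREM 2. We first check (3.2) with $\ell=\lfloor(\log_2N)/3\rfloor$. The first condition holds by hypothesis. For the second, attach three half-edges to each site and pair all the half-edges uniformly at random. The result is simple and connected with probability tending to $e^{-2}$, and conditioned on this it has the law of $R_N$ [Janson, Łuczak and Ruciński (2000), Chapter 9]. So it suffices to consider the unconditioned pairing.

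Starting from $x$, reveal in breadth-first order the partners of the half-edges at sites within distance $\ell$. This takes at most $n=9\cdot2^\ell$ steps. Each step leads to a site already seen with conditional probability at most $3n/(3N-2n)$. If no step does, then $x$ is typical. Hence $\mathbb P(x\text{ is not typical})=O(n^2/N)=O(N^{-1/3})$.

Now assume (3.1) for some $k$, and let $M$ be the total number of offspring of $\eta_k^N$. By the law of large numbers, $M/N\to\beta p_k$ in probability.

We place the offspring using the classical Poisson embedding for occupancy problems [see Holst (1986)]. Give the sites independent rate 1 Poisson clocks, independent of everything else, and send the $j$th offspring to the site where the $j$th ring occurs. These sites are i.i.d. uniform, as required. Let $\tau$ be the time of the $M$th ring, with $\tau=0$ if $M=0$. Since $N\tau$ is a sum of $M$ independent exponential variables of mean 1, $\tau\to\beta p_k$ in probability.

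A site $y$ is occupied after growth exactly when its first ring $T_y$ satisfies $T_y\le\tau$. So Lemma 3.1 applies with
$$U_y=1-e^{-T_y},\qquad Q_y=1-e^{-\tau},\qquad q=f(p_k).$$
It shows that $\eta_{k+1}^N$ has density $g(f(p_k))=p_{k+1}$. □

The same induction handles mean-field growth on $\mathbb T_N$ when $\alpha_NN\to\infty$, with $\ell=\lfloor N/3\rfloor$.

**4. Proof of Theorem 3.** Take $\ell=\lceil\sqrt{r_N/\alpha_N}\,\rceil$. Then $\alpha_N\ell\to\infty$ and $\ell/r_N\to0$. In particular $\ell/N\to0$, so every site is typical for large $N$, and (3.2) holds.

Assume (3.1) for some $k$, and let
$$\sigma(y)=\frac{|\eta_k^N\cap\mathcal N_N(y)|}{|\mathcal N_N(y)|}.$$
By Poisson thinning and the symmetry of the neighborhoods, given $\eta_k^N$ the sites $y$ receive independent Poisson numbers of offspring with means $\beta\sigma(y)$. The occupied set after growth can therefore be realized as $\{y:U_y\le Q_y\}$, with fresh uniform variables $U_y$ and with $Q_y=f(\sigma(y))$.

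If $y$ and $y'$ are adjacent, then $\mathcal N_N(y)\setminus\mathcal N_N(y')$ consists of $y'$ and one face of a cube. Hence
$$|\sigma(y)-\sigma(y')|\le\frac{(2r_N+1)^{d-1}+1}{(2r_N+1)^d-1}\le\frac1{r_N}.$$
Since $f$ has Lipschitz constant $\beta$,
$$\max_{y\in B(x,\ell)}|Q_y-f(p_k)|\le\beta\,|\sigma(x)-p_k|+\frac{\beta\ell}{r_N}.$$
By translation invariance, the law of the right side does not depend on $x$. It tends to 0 in probability, by (3.1) with $A_N=\mathcal N_N(0)$. This is (3.3) with $q=f(p_k)$, and Lemma 3.1 gives (3.1) for $k+1$. □

REMARK 4.1. Durrett and Remenik describe the limiting map with $g(p_c)=p_c$. In that form the theorem implies $\theta_L(p_c)=0$. To see this, choose $\beta$ and $p$ with $f(p)=p_c$, and let $r_N=\lfloor\sqrt N\rfloor$. On any fixed ball, the configuration after the first growth stage converges in law to critical percolation. For a fixed infection probability $\alpha>0$ and every $m$, it follows that
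$$\limsup_{N\to\infty}\mathbb E\rho_1^N\le p_c-\theta_m(p_c)+(1-\alpha)^m .$$
So the upper limit is at most $p_c-\theta_L(p_c)$. By a diagonal argument, the same bound holds for some sequence $\alpha_N\to0$ with $\alpha_Nr_N\to\infty$. Convergence of $\rho_1^N$ to $p_c$ then forces $\theta_L(p_c)=0$.
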